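\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}

\title{Output-Hiding Function Sharing under General Attacks:\\ Optimal QKD Rates and Joint Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hartzell's primitive for output-hiding function sharing, two parties apply local unitaries to systems that others prepare and measure. Its QKD application gives one bit per use under a restricted class of attacks. We show that, with authenticated public discussion, such parties can obtain $2\log_2 d$ secret bits per use of $d$-level devices, and no more. For qubits this is two bits. Security is composable, holds at finite length, and allows the source and the measurer to collude with unlimited quantum memory. Every function of independent uniform inputs can then be shared with hidden output $S$, at an optimal amortized cost of $H(S)/(2\log_2 d)$ uses. We also characterize the functions that the original discussion-free tables can hide in arbitrary dimension, a question Hartzell left open, and prove that membership in this class is undecidable.
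\end{abstract}

\section{Introduction}
This paper strengthens the applications that Hartzell (2026b) derives from the primitive of Hartzell (2026a). A source, Charley, sends one system to Alice and one to Bob. Each applies a unitary and forwards the system to Eve, who announces a measurement outcome. Alice and Bob neither prepare nor measure quantum states. Logarithms are to base two.

\subsection{Quantum Communications and QKD}
The best QKD table in Hartzell (2026b) records one bit per use, with secrecy asserted for the prepare-and-measure attacks of the companion paper. For parties limited to unitaries, the strongest earlier guarantees we know are for the Qline architecture (Doosti et al., 2023; Grilo et al., 2025). These are composable, but the protocols encode one bit per qubit.

Dense coding (Bennett and Wiesner, 1992) offers two raw bits per qubit. Earlier protocols protect them by assuming more. In Beaudry et al.\ (2013), the parties prepare and measure states. George and Doolittle (2026) grow key through an untrusted Bell measurement, starting from entanglement that the senders share. Lizama-P\'erez (2026) treats unitary-only users and an untrusted mediator, but excludes access to the link between the users and does not claim composable security.

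We keep both bits secret without these assumptions. This doubles the rate of Hartzell's QKD table and of Qline, and we prove that no protocol for unitary-only parties does better. The main observation is that the adversary's final state is linear in each gate, however she routes systems among the devices. A random choice from a basis of $d^2$ unitaries is therefore equivalent to a trusted measurement of a $d^2$-level system.

This observation adapts source replacement (Bennett et al., 1992) to the linear description of circuits with open slots (Chiribella et al., 2008). We combine it with mutually unbiased unitary bases (Shaari et al., 2016), biased basis choice (Lo et al., 2005), and the sampling method of Bouman and Fehr (2010).

\subsection{Joint Computations}
Hartzell (2026b) exhibits several functions, with at most four values, for which the parties learn each other's inputs while the output stays hidden. We obtain every function, under general attacks, at the optimal cost. This step uses entropically secure encryption (Russell and Wang, 2002; Dodis and Smith, 2005). The principle that output entropy must be matched by key capacity is due to Tyagi et al.\ (2011) in a classical setting.

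Hartzell also asks which functions can be hidden in arbitrary dimension. For tables with deterministic outcomes, the format of all her examples, we give an exact criterion in terms of finite groups and show that no algorithm can test it. George and Doolittle (2026) use group representations to construct such tables; our criterion shows that a group is always present. The closest undecidability result concerns embedding a given partial table in a finite group (Hirsch and Jackson, 2012). Here only the function is given, so the main work is to build a function that forces the table.

\section{Quantum Key Distribution Implementations}\label{sec:qkd}
One \emph{use} of the primitive is one call to Alice's device and one call to Bob's. A call applies the chosen unitary to exactly one $d$-level system and leaks nothing else. The parties have independent private randomness and an authenticated public channel. The adversary controls Charley, Eve and all quantum links. She may run any quantum computation that calls each gate once, in any adaptively chosen order, including across uses.

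A \emph{bare implementation} on finite input sets $\X,\Y$ consists of a pure state $\ket\psi\in\mathbb C^d\otimes\mathbb C^d$, unitaries $U_x,V_y$, orthonormal vectors $\ket{\phi_j}$, and a table $L$ such that
\[
(U_x\otimes V_y)\ket\psi\ \propto\ \ket{\phi_{L(x,y)}}.
\]
The table must be \emph{Latin}: no symbol repeats in a row or column. This says that each party can recover the other's input from the announcement. Every table in Hartzell (2026b) has this form. The usual dense-coding attack shows that our adversary defeats all such tables.

\begin{proposition}\label{prop:attack}
In any bare implementation, the adversary can learn both inputs and still make the correct announcement.
\end{proposition}
\begin{proof}
She prepares two copies of $\ket\psi$ and fixes $x_0,y_0$. On the first she calls Alice's gate and applies $V_{y_0}$ herself. On the second she applies $U_{x_0}$ and calls Bob's gate. Measurement gives $L(x,y_0)$ and $L(x_0,y)$, hence $x$ and $y$. She announces $L(x,y)$.
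\end{proof}

One additional gate suffices to detect this and every other harmful attack. Put $D=d^2$, $\A=\mathbb Z_d^2$, $\omega=e^{2\pi i/d}$ and $\zeta=e^{\pi i(d+1)/d}$. Define
\[
W_{(u,v)}\ket q=\omega^{vq}\ket{q+u},\qquad
\bra{q'}C\ket q=d^{-1/2}\omega^{q'q}\zeta^{-q^2}.
\]
The matrix $C$ is a Fourier transform times a diagonal unitary. For qubits,
$C=\frac1{\sqrt2}\left[\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right]$.

An honest Charley prepares $\ket\Phi=d^{-1/2}\sum_q\ket{q,q}$. An honest Eve measures in the Bell basis $\ket{\phi_j}=(W_j\otimes I)\ket\Phi$. For either \emph{frame} $\theta\in\{0,1\}$,
\begin{equation}\label{eq:honest}
\bigl(W_aC^\theta\otimes\overline{W_bC^\theta}\bigr)\ket\Phi
=(W_aW_b^\dagger\otimes I)\ket\Phi\ \propto\ \ket{\phi_{a-b}},
\end{equation}
where the bar denotes entrywise conjugation. Eve can thus announce $a-b$ without knowing the frame (Figure~\ref{fig:table}).

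\begin{figure}[ht]
\[
\begin{array}{c|cccc}
 & b=00&b=01&b=10&b=11\\\hline
a=00&(\ket{\phi_{00}},00)&(\ket{\phi_{01}},00)&(\ket{\phi_{10}},00)&(\ket{\phi_{11}},00)\\
a=01&(\ket{\phi_{01}},01)&(\ket{\phi_{00}},01)&(\ket{\phi_{11}},01)&(\ket{\phi_{10}},01)\\
a=10&(\ket{\phi_{10}},10)&(\ket{\phi_{11}},10)&(\ket{\phi_{00}},10)&(\ket{\phi_{01}},10)\\
a=11&(\ket{\phi_{11}},11)&(\ket{\phi_{10}},11)&(\ket{\phi_{01}},11)&(\ket{\phi_{00}},11)
\end{array}
\]
\caption{Eve's outcome and the two raw key bits for $d=2$. The outcomes are the same whenever the parties' frames agree.}\label{fig:table}
\end{figure}

\subsection{QKD Procedure}
Let $h$ be the binary entropy and $h_D(Q)=h(Q)+Q\log(D-1)$. Fix positive integers $N,n,m,t$ with $m\le n$, a probability $p$, and $Q\ge0$, $\mu>0$ with $Q+\mu\le1-1/D$. The key length, assumed positive, is
\begin{equation}\label{eq:length}
\ell=\bigl\lfloor n\bigl(2\log d-h_D(Q+\mu)-h_D(Q)\bigr)\bigr\rfloor-4t-1 .
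\end{equation}
Hash functions below are drawn independently from two-universal families and published.
\begin{enumerate}
\item In each round $i\le N$, Alice draws a uniform $a_i\in\A$ and a frame $\theta_i$ with $\Pr[\theta_i=1]=p$. She applies $W_{a_i}C^{\theta_i}$. Bob independently draws $b_i,\theta_i'$ in the same way and applies $\overline{W_{b_i}C^{\theta'_i}}$.
\item Eve announces $j_i\in\A\cup\{\bot\}$, where $\bot$ reports a loss. Once all gates are closed, Bob confirms the list $j$ on the authenticated channel.
\item The parties publish their frames. Among the rounds not lost, Alice publicly chooses a uniform set $\K$ of $n$ rounds with both frames $0$, and a uniform set $\T$ of $m$ rounds with both frames $1$. They abort if there are too few.
\item They publish $a_\T,b_\T$ and abort if $a_i\ne b_i+j_i$ in more than $Qm$ of these rounds.
\item Alice publishes two hashes of $a_\K$, of lengths $r=\lceil nh_D(Q)\rceil+t$ and $t$. Bob takes the first string $\hat a$ within Hamming distance $Qn$ of $b_\K+j_\K$ that matches the first hash. They abort if there is none, or if $\hat a$ fails the second hash.
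\item They apply a third hash, of length $\ell$, to $a_\K$ and $\hat a$, obtaining $K_A$ and $K_B$.
\end{enumerate}

\subsection{Security and Optimal Rate}
Let $\rho_{K_AE}$ be the subnormalized state on the event of no abort, where $E$ holds the adversary's memory and all public messages. Let $\pi$ be the uniform state on $\ell$ bits. We call the procedure \emph{$\varepsilon$-secure} if, for every attack,
\[
\Pr[\text{no abort},\,K_A\ne K_B]+\tfrac12\|\rho_{K_AE}-\pi\otimes\rho_E\|_1\le\varepsilon .
\]
The key can then be replaced by an ideal key, with abort, at a cost of $\varepsilon$ in trace distance (Portmann and Renner, 2022).

\begin{theorem}\label{thm:key}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] The procedure is $\varepsilon$-secure with $\varepsilon=2e^{-m\mu^2/4}+2^{1-t}$.
\item[(b)] Suppose that honest rounds are independent, survive with probability $\eta>0$ whatever the settings, and have error probability $Q_0<1-1/D$ when they survive with either common frame. If
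\[
R=\eta\,\bigl(2\log d-2h_D(Q_0)\bigr)
\]
is positive, the parameters can be chosen so that $\ell/N\to R$, while $\varepsilon$ and the honest abort probability are $e^{-\Omega(\sqrt N)}$.
\end{enumerate}
\end{theorem}

For the converse, consider any protocol for unitary-only parties. Charley and Eve may perform any operations, and public messages may be interleaved with the gates on a public schedule. The parties' private inputs, if any, are independent of each other and of Charley and Eve. Say that the protocol \emph{shares $Z$ with error $\varepsilon$} if, in an honest run, the two outputs and the transcript are within total variation distance $\varepsilon$ of a triple $(Z,Z,T')$ with $T'$ independent of $Z$. Aborts count as errors.

\begin{theorem}\label{thm:converse}
If $N$ uses share $Z$ with error $\varepsilon<1/2$, then for every real $\lambda$,
\[
1-2\varepsilon\le\Pr\bigl[P_Z(Z)>2^{-\lambda}\bigr]+2^{-\lambda}d^{2N}.
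\]
In particular, a uniform key has length $\ell\le2N\log d-\log(1-2\varepsilon)$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:rates}. Together they show that \emph{the noiseless secret-key capacity is exactly $2\log d$ bits per use}.

The gain persists under noise. Take $d=2$ and depolarizing noise with total Pauli error probability $Q_0$. A one-bit BB84 encoding, as in Qline, has the standard rate $\eta(1-2h(2Q_0/3))$. Subadditivity of entropy gives $h_4(Q_0)\le2h(2Q_0/3)$, so at equal $\eta$ and $Q_0$ our rate is at least twice as large. It stays positive up to $Q_0\approx18.9\%$, against $16.5\%$ for that formula.

\section{Joint Computations and Decisions}\label{sec:joint}
Let $s$ be a function on $\X\times\Y$. Throughout this section the inputs $X,Y$ are uniform, independent, and initially unknown to the adversary. Write $S=s(X,Y)$.

\subsection{Arbitrary Functions under General Attacks}
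We require that, unless they abort, both parties learn both inputs. We also require that the joint state of the outputs and the adversary be close to a product state.

\begin{theorem}\label{thm:cost}
For every $s$, the infimum of the number of noiseless uses per evaluation, over protocols for $k\to\infty$ independent evaluations with vanishing correctness error, secrecy error and honest abort probability, is
\[
\frac{H(S)}{2\log d}.
\]
\end{theorem}
\begin{proof}
The parties first generate an $\ell$-bit key $K$, and send nothing further if this aborts. By Theorem~\ref{thm:key} we may treat $K$ as ideal. It and the inputs are then independent of the adversary's state.

Identify $\X$ and $\Y$ with cyclic groups. Publish a random map $g=(g_1,g_2):\{0,1\}^\ell\to\X\times\Y$ whose values are uniform and pairwise independent. Alice publishes $X+g_1(K)$ and Bob publishes $Y+g_2(K)$. Each recovers the other's input.

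The published pair $c$ is uniform and independent of $(g,K)$. Given $(c,g)$, the law $\hat P$ of $S$ is therefore the empirical law of the $2^\ell$ values $s(c-g(\kappa))$, $\kappa\in\{0,1\}^\ell$. These are pairwise independent samples from $P_S$. So $\hat P(z)$ has mean $P_S(z)$ and variance at most $2^{-\ell}P_S(z)$. For any set $\mathcal Z$ of outputs, Cauchy--Schwarz gives
\begin{equation}\label{eq:hide}
\mathbb E\,\tfrac12\|\hat P-P_S\|_1\le\Pr[S\notin\mathcal Z]+\tfrac12\sqrt{2^{-\ell}|\mathcal Z|}.
\end{equation}
Apply this to $k$ evaluations at once, with a typical set $\mathcal Z$ of size at most $2^{k(H(S)+\delta)}$ and $\ell=\lceil k(H(S)+2\delta)\rceil$. The right side vanishes, and Theorem~\ref{thm:key} supplies the key in $(1+o(1))\ell/(2\log d)$ uses.

Conversely, apply Theorem~\ref{thm:converse} to $Z=(S_1,\dots,S_k)$ with $\lambda=k(H(S)-\delta)$. The law of large numbers gives $2N\log d\ge k(H(S)-\delta)-o(1)$. Let $\delta\to0$.
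\end{proof}

With qubits, Hartzell's trade decision thus costs half a use per evaluation, and her four-valued examples cost one use. By \eqref{eq:hide}, a single Boolean decision needs only $\lceil2\log(1/\varepsilon)\rceil$ key bits for leakage $\varepsilon$, however large the inputs are.

\subsection{Functions Hidden without Public Discussion}
We now return to bare implementations, with an honest source. The \emph{classes} of a table $L$ are its sets of cells with a common symbol. Say that $L$ \emph{hides} $s$ if $L(X,Y)$ is independent of $S$. Since the $\ket{\phi_j}$ are orthonormal, this holds exactly when the state Eve receives is independent of $S$. Call $s$ \emph{hideable} if some bare implementation, of any finite dimension, hides it.

A \emph{group table} is a table whose classes are the fibres of $(x,y)\mapsto\alpha(x)\beta(y)$, for injections $\alpha,\beta$ into a finite group.

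\begin{theorem}\label{thm:group}
The tables of bare implementations are exactly the group tables. Hence $s$ is hideable if and only if there are a finite group $G$ and injections $\alpha:\X\to G$, $\beta:\Y\to G$ such that $\alpha(X)\beta(Y)$ is independent of $s(X,Y)$.
\end{theorem}

For example, the AND of two bits is not hideable. Its value $1$ occupies one cell, but would have to occur in each of at least two classes. In general, the search over groups cannot be replaced by any terminating test.

\begin{theorem}\label{thm:undecidable}
No algorithm decides from the table of values of $s$ whether $s$ is hideable, even when $S$ is promised to be uniform. The least dimension needed for a hideable function has no computable upper bound in terms of $|\X|$ and $|\Y|$.
\end{theorem}

The proofs are in Appendix~\ref{app:functions}.

\section{Discussion}
With one entangled pair and one Bell measurement per use, the primitive reaches the largest key rate available to unitary-only parties. The price is authenticated discussion and privacy amplification, which Hartzell's tables were designed to avoid. Proposition~\ref{prop:attack} shows that those tables alone cannot withstand a colluding source and measurer. Discussion also enlarges the shareable functions from an undecidable class to all functions.

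Three limits remain. As in Qline, the devices must act on one system of the stated dimension, so multiphoton probes and other side channels are not covered. We prove optimality only without noise or loss. Theorems~\ref{thm:group} and~\ref{thm:undecidable} concern exact, deterministic tables, and do not classify randomized or approximate encodings.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Beaudry, N., M. Lucamarini, S. Mancini and R. Renner (2013). Security of two-way quantum key distribution. arXiv:1301.3138.
\item Bennett, C., G. Brassard and N. D. Mermin (1992). Quantum cryptography without Bell's theorem. \emph{Phys. Rev. Lett.} 68, 557.
\item Bennett, C. and S. Wiesner (1992). Communication via one- and two-particle operators on Einstein--Podolsky--Rosen states. \emph{Phys. Rev. Lett.} 69, 2881.
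\item Bouman, N. and S. Fehr (2010). Sampling in a quantum population, and applications. \emph{CRYPTO}.
\item Bridson, M. and H. Wilton (2015). The triviality problem for profinite completions. \emph{Invent. Math.} 202, 839--874.
\item Chiribella, G., G. M. D'Ariano and P. Perinotti (2008). Quantum circuit architecture. \emph{Phys. Rev. Lett.} 101, 060401.
\item Dodis, Y. and A. Smith (2005). Entropic security and the encryption of high entropy messages. \emph{TCC}.
\item Doosti, M., L. Hanouz, A. Marin, E. Kashefi and M. Kaplan (2023). Establishing shared secret keys on quantum line networks: protocol and security. arXiv:2304.01881.
\item George, I. and B. Doolittle (2026). Communication advantages from quantum dense network coding. arXiv:2607.08133.
\item Gowers, W. T. and J. Long (2019). Partial associativity and rough approximate groups. arXiv:1904.08732.
\item Grilo, A., L. Hanouz and A. Marin (2025). Security of a secret sharing protocol on the Qline. Preprint.
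\item Hartzell, O. (2026a). Quantum primitive for output-hiding function sharing. Preprint.
\item Hartzell, O. (2026b). Quantum primitive for output-hiding function sharing: QKD and joint computation applications. arXiv preprint.
\item Hirsch, R. and M. Jackson (2012). Undecidability of representability as binary relations. \emph{J. Symbolic Logic} 77, 1211--1244.
\item Lizama-P\'erez, L. A. (2026). Rotational Bell-state loop-back key establishment and agreement certification for passive users. arXiv:2606.19551.
\item Lo, H.-K., H. F. Chau and M. Ardehali (2005). Efficient quantum key distribution scheme and a proof of its unconditional security. \emph{J. Cryptology} 18, 133--165.
\item Mal'cev, A. (1940). On isomorphic matrix representations of infinite groups. \emph{Mat. Sbornik} 8, 405--422.
\item Nayak, A. and J. Salzman (2002). On communication over an entanglement-assisted quantum channel. \emph{STOC}.
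\item Portmann, C. and R. Renner (2022). Security in quantum cryptography. \emph{Rev. Mod. Phys.} 94, 025008.
\item Renner, R. (2005). \emph{Security of Quantum Key Distribution}. PhD thesis, ETH Z\"urich.
\item Russell, A. and H. Wang (2002). How to fool an unbounded adversary with a short key. \emph{EUROCRYPT}.
\item Shaari, J., R. Nasir and S. Mancini (2016). Mutually unbiased unitary bases. \emph{Phys. Rev. A} 94, 052328.
\item Tyagi, H., P. Narayan and P. Gupta (2011). When is a function securely computable? \emph{IEEE Trans. Inf. Theory} 57. arXiv:1007.2945.
\end{list}}

\section{Appendix}
\subsection{Secure Key Rates}\label{app:rates}

\subsubsection{From Gates to Measurements}
\begin{lemma}\label{lem:mub}
There is a unitary $D\times D$ matrix $F$, all of whose entries have modulus $1/d$, such that $W_aC=\sum_{a'}F_{aa'}W_{a'}$.
\end{lemma}
\begin{proof}
Both $\{W_a\}$ and $\{W_aC\}$ are orthonormal bases for the inner product $\tr(U^\dagger V)/d$. Hence $F_{aa'}=\tr(W_{a'}^\dagger W_aC)/d$ defines a unitary matrix. Since $W_{a'}^\dagger W_a$ is a phase times $W_{a-a'}$, it suffices to show $|\tr(W_{(u,v)}C)|=1$. Using $\zeta^2=\omega$,
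\[
\tr(W_{(u,v)}C)=d^{-1/2}\omega^{-uv}\sum_{q}\zeta^{q^2}\omega^{(v-u)q}.
\]
The summand has period $d$, because $\zeta^{2d}=\zeta^{d^2}=1$. The squared modulus of the sum is therefore
$\sum_{w}\zeta^{w^2}\omega^{(v-u)w}\sum_q\omega^{qw}=d$.
\end{proof}

Introduce $D$-level registers $A_i,B_i$. Measuring in frame $0$ means measuring in the standard basis. Frame $1$ uses the bras $\sum_{a'}F_{aa'}\bra{a'}$ on $A_i$ and $\sum_{b'}\overline{F_{bb'}}\bra{b'}$ on $B_i$.

\begin{lemma}\label{lem:replace}
For every attack there is a state $\ket\Omega$ on $A^NB^NJE$, independent of the frames, with the following property. Measuring each $A_i$ in frame $\theta_i$, each $B_i$ in frame $\theta'_i$, and $J$ in its standard basis reproduces the joint state of $(a,b,j,E)$ after step 2.
\end{lemma}
\begin{proof}
Purify the attack, keeping its measurement records in $E$ and its announcement in $J$. A skipped gate may be called on a dummy system. For each value of the records, the order of calls is fixed and each gate occurs once. The final vector $\ket{\Psi(U_1,\dots,U_N;V_1,\dots,V_N)}$ is thus linear in each gate, and has norm one when all gates are unitary. Set
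\[
\ket\Omega=D^{-N}\sum_{a,b\in\A^N}\ket a\ket b\,
\ket{\Psi(W_{a_1},\dots,W_{a_N};\overline{W_{b_1}},\dots,\overline{W_{b_N}})}.
\]
By Lemma~\ref{lem:mub} and multilinearity, applying the bras for outcomes $a,b$ in frames $\theta,\theta'$ leaves
\[
D^{-N}\ket{\Psi\bigl((W_{a_i}C^{\theta_i})_i;(\overline{W_{b_i}C^{\theta'_i}})_i\bigr)}.
\]
So $(a,b)$ is uniform, and the conditional state of $JE$ is the one in the real procedure.
\end{proof}

\subsubsection{Key Rates under General Attacks}
We use the leftover hash lemma in the following form (Renner, 2005, Section 5.5). Let $\rho_{ZE}$ be subnormalized and classical on $Z$, with $\rho_{ZE}\le I\otimes\sigma_E$. Then a two-universal hash of $Z$ to $\ell$ bits is within trace distance $\frac12\sqrt{2^\ell\tr\sigma_E}$ of a uniform string independent of $E$ and the hash function. We also use that a Hamming ball of radius $qn$ in $\A^n$ has at most $2^{nh_D(q)}$ points when $q\le1-1/D$.

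\begin{proof}[Proof of Theorem~\ref{thm:key}]
(a) The second hash function is independent of $(a_\K,\hat a)$. The parties therefore accept unequal strings with probability at most $2^{-t}$.

For secrecy, use Lemma~\ref{lem:replace} and postpone the measurements on $\K$. Give the registers outside $\K\cup\T$ to the adversary, which only helps her. For each public record $v$ that passes step 4, let $\ket{\varphi_v}$ be the resulting subnormalized vector on $A_\K B_\K E$. Its squared norm is the probability of $v$. Let $\Pi_v$ project onto the frame-$1$ outcomes $(a,b)$ on $\K$ for which $a$ is within distance $(Q+\mu)n$ of $b+j_\K$.

\emph{Sampling.} Imagine measuring all of $\K\cup\T$ in frame $1$. Then $\sum_v\|(I-\Pi_v)\varphi_v\|^2$ is the probability that the test passes while the error fraction on $\K$ exceeds $Q+\mu$. The frames are i.i.d.\ and independent of $\Omega$. Given $j$ and $\K\cup\T$, the set $\T$ is thus a uniform $m$-subset, independent of these outcomes. Since $m\le n$, the event requires the error fraction on $\T$ to fall more than $\mu/2$ below that on $\K\cup\T$. Hoeffding's inequality for sampling without replacement gives
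\[
\sum_v\|(I-\Pi_v)\varphi_v\|^2\le e^{-m\mu^2/2}.
\]
Replacing each $\varphi_v$ by $\Pi_v\varphi_v$ moves the state by trace distance at most
$\sum_v\|\varphi_v\|\,\|(I-\Pi_v)\varphi_v\|\le e^{-m\mu^2/4}$.
The secrecy term changes by at most twice this amount.

\emph{Entropy.} In the frame-$1$ bases write $\Pi_v\ket{\varphi_v}=\sum_{a,b}\ket a_1\ket b_1\ket{e_{ab}}$. For each $b$, at most $V=2^{nh_D(Q+\mu)}$ values of $a$ occur. Suppose Alice measures in frame $0$ and obtains $z$. After tracing out $B_\K$, the adversary holds $\sum_b\ket{w_{zb}}\bra{w_{zb}}$, where $\ket{w_{zb}}=\sum_a\langle z\ket a_1\ket{e_{ab}}$. Lemma~\ref{lem:mub} gives $|\langle z\ket a_1|^2=D^{-n}$. By Cauchy--Schwarz,
\[
\sum_b\ket{w_{zb}}\bra{w_{zb}}\le VD^{-n}\sum_{a,b}\ket{e_{ab}}\bra{e_{ab}}.
\]
The right side does not depend on $z$. Taking the direct sum over $v$, the state of Alice's raw key and the adversary is at most $I\otimes\sigma$, with $\tr\sigma\le VD^{-n}$.

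\emph{Hashing.} Publishing the $r+t$ classical bits of step 5 preserves this inequality if $\sigma$ is tensored with the state of the hash seeds and the identity on those bits. This multiplies its trace by $2^{r+t}$. Restricting to acceptance only decreases the state. By \eqref{eq:length}, the leftover hash lemma bounds the distance by
\[
\tfrac12\sqrt{2^{\ell+r+t}VD^{-n}}\le2^{-t-1}.
\]
Adding the three contributions proves (a).

(b) Take $p=\mu=N^{-1/8}$, $Q=Q_0+\mu$, $t=\lceil\sqrt N\rceil$, $m=\lfloor\eta p^2N/2\rfloor$ and $n=\lfloor\eta(1-3p)N\rfloor$. Then $\ell/N\to R$ and $m\mu^2=\Theta(\sqrt N)$. The expected numbers of available key and test rounds are $\eta(1-p)^2N$ and $\eta p^2N$. By Chernoff bounds, step 3 aborts with probability $e^{-\Omega(p^2N)}$. The error fraction exceeds $Q$ on $\T$ or on $\K$ with probability at most $2e^{-2m\mu^2}$. A wrong string in Bob's ball matches the first hash with probability at most $2^{nh_D(Q)-r}\le2^{-t}$.
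\end{proof}

\subsubsection{Upper Bound on the Rate}
The argument is a dimension count in the manner of Nayak and Salzman (2002).

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $Z_A,Z_B$ be the outputs and $T$ the transcript, including Eve's announcements. Let $\xi$ denote Alice's input and coins. Her gates and output are functions of $(\xi,T)$. Purify Bob, Charley and Eve as one system.

Fix a transcript $\tau$. For every $\xi$ consistent with Alice's messages in $\tau$, that system ends in the unnormalized vector $\psi_\tau(U_1,\dots,U_N)$, where the $U_i$ are Alice's gates. The map $\psi_\tau$ is multilinear and does not depend on $\xi$. The squared norm of the vector is $\Pr[\tau\mid\xi]$. All these vectors lie in a subspace of dimension at most $d^{2N}$, with projector $P_\tau$.

Let $\{M_z^\tau\}$ be the measurement that gives Bob's output, and put $g(z,\tau)=\min\{1,\tr(M^\tau_zP_\tau)\}$. Then $\sum_zg(z,\tau)\le d^{2N}$, and $\bra\psi M_z^\tau\ket\psi\le g(z,\tau)\|\psi\|^2$ on the subspace. Averaging over $\xi$ and summing over $\tau$ gives $\Pr[Z_A=Z_B]\le\mathbb E\,g(Z_A,T)$. As $0\le g\le1$,
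\[
1-\varepsilon\le\mathbb E\,g(Z,T')+\varepsilon
\le\Pr[P_Z(Z)>2^{-\lambda}]+2^{-\lambda}d^{2N}+\varepsilon .
\]
For a uniform key take $\lambda=\ell$.
\end{proof}

\subsection{Hideable Functions}\label{app:functions}

\subsubsection{The Group Criterion}
\begin{proof}[Proof of Theorem~\ref{thm:group}]
Given $G,\alpha,\beta$, take $\ket\psi\propto\sum_{g\in G}\ket{g,g}$, $U_x\ket g=\ket{\alpha(x)g}$ and $V_y\ket g=\ket{\beta(y)^{-1}g}$. The resulting state is proportional to $\sum_g\ket{\alpha(x)\beta(y)g,g}$. Distinct products give orthogonal states, and injectivity makes the table Latin.

Conversely, take a bare implementation, and let $r$ be the Schmidt rank of $\psi$. Write its coefficient matrix as $P_1P_2^{\mathsf T}$, where $P_1,P_2$ are $d\times r$ of rank $r$. Number the distinct column spaces of the matrices $U_xP_1$, and fix a basis matrix $E_i$ for each. Then $U_xP_1=E_{i(x)}A_x$ with $A_x\in GL_r(\mathbb C)$. In the same way write $V_yP_2=E'_{k(y)}B_y^{\mathsf T}$. The state for inputs $(x,y)$ has coefficient matrix
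\[
E_{i(x)}\,A_xB_y\,(E'_{k(y)})^{\mathsf T}.
\]
Two such matrices are proportional exactly when their indices $i,k$ agree and their middle factors are proportional. So the classes of $L$ are the fibres of $\alpha(x)\beta(y)$ in $PGL_r(\mathbb C)\times\mathbb Z^2$, where $\alpha(x)=(A_x,i(x),0)$ and $\beta(y)=(B_y,0,k(y))$.

These elements generate a finitely generated linear group. Every such group is residually finite (Mal'cev, 1940), so some finite quotient keeps the finitely many distinct products distinct. The induced maps $\alpha,\beta$ are injective because $L$ is Latin.
\end{proof}

\subsubsection{Counting Tables}
A \emph{rectangle} is an ordered tuple $(x,x',y,y')$, with corners $(x,y),(x,y'),(x',y),(x',y')$. It is \emph{proper} if $x\ne x'$ and $y\ne y'$. Call a Latin table \emph{admissible} if any two rectangles whose symbols agree at three corresponding corners also agree at the fourth. This classical quadrangle condition can be checked by a finite search. Group tables satisfy it, since
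\[
\alpha(x)\beta(y)=\bigl(\alpha(x)\beta(y')\bigr)\bigl(\alpha(x')\beta(y')\bigr)^{-1}\bigl(\alpha(x')\beta(y)\bigr).
\]
The next proof counts identically labelled rectangles, a device also used by Gowers and Long (2019).

\begin{lemma}\label{lem:count}
For fixed $k$, there are $\exp(O(n^{7/4}\log n))$ admissible $n\times n$ tables with symbols in $\{1,\dots,kn\}$.
\end{lemma}
\begin{proof}
Fix an order on the cells. Call a cell \emph{forced} if it is the last of the eight distinct corners of two rectangles whose symbols agree in the three positions other than its own. Let $\mathcal U$ be the set of unforced cells. The table is determined by $\mathcal U$ and its symbols, because the forced cells can be filled in order by the quadrangle condition.

Two proper rectangles inside $\mathcal U$ with the same ordered symbols must share a cell. Otherwise their last corner would be forced. In a Latin table, a rectangle with given symbols is determined by one corner and that corner's position. Each quadruple of symbols therefore labels at most $16$ proper rectangles inside $\mathcal U$. By admissibility, at most $(kn)^3$ quadruples occur.

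Two applications of Cauchy--Schwarz show that $\mathcal U$ contains at least $|\mathcal U|^4/n^4$ rectangles. At most $2n^3$ are improper. Hence $|\mathcal U|^4\le(16k^3+2)n^7$. Listing these cells and their symbols takes $O(n^{7/4}\log n)$ bits.
\end{proof}

\subsubsection{Functions that Force Group Relations}
Write $[k]=\{1,\dots,k\}$. Call a partition $\Lambda$ of $[k]^2$ \emph{realizable} if there are injections $\alpha,\beta$ of $[k]$ into a finite group such that $\alpha(i)\beta(i')$ is constant on each part. Different parts may have the same product.

\begin{lemma}\label{lem:force}
From $\Lambda$ one can compute a function $s$ with uniform output that is hideable if and only if $\Lambda$ is realizable.
\end{lemma}
\begin{proof}
For a positive integer $M$ let $\X=\Y=[k]\times\mathbb Z_M$. Partition the cells into at most $k^2M$ \emph{blocks}
\[
B_{\lambda,w}=\{((i,u),(i',v)):(i,i')\in\lambda,\ u+v=w\},\qquad\lambda\in\Lambda,\ w\in\mathbb Z_M.
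\]
The block $B_{\lambda,w}$ has $|\lambda|M$ cells. Call $s:\X\times\Y\to[M]$ \emph{even} if it takes every value $|\lambda|$ times on each $B_{\lambda,w}$. Call a table \emph{close} if, after deleting fewer than $M^2$ cells, it is constant on what remains of each block. Otherwise call it \emph{far}.

\medskip\noindent\emph{Claim.} For all large $M$, some even function is hidden by no far admissible table.
\medskip

Assume the claim. Its conclusion can be checked finitely for each $M$, so exhaustive search finds such an $M$ and $s$.

Suppose $\Lambda$ is realizable in $G$. The maps $(i,u)\mapsto(\alpha(i),u)$ and $(i',v)\mapsto(\beta(i'),v)$ into $G\times\mathbb Z_M$ give a group table whose classes are unions of blocks. It hides every even function, so $s$ is hideable.

Suppose instead that $s$ is hideable. By Theorem~\ref{thm:group} a group table hides it, and this table must be close. Fixing $(u,v)$ gives $M^2$ disjoint $k\times k$ subgrids, so one of them has no deleted cell. Restricting the two injections to that subgrid realizes $\Lambda$.

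\medskip\noindent\emph{Proof of the claim.} Implied constants depend only on $k$. If a table hides an even function, every class contains all $M$ values equally often. There are then at most $k^2M$ classes. By Lemma~\ref{lem:count} with $n=kM$, only $e^{o(M^2)}$ admissible tables need be considered. It suffices to show that any one of them, $L$, if far, hides a random even function with probability $e^{-\Omega(M^2)}$.

Generate the function in $M$ stages. At stage $z$, independently in each block $B_{\lambda,w}$, draw $|\lambda|$ unused cells uniformly, one at a time, and give them the value $z$.

The \emph{defect} of a block is its size minus the size of its largest intersection with a class of $L$. Each defect is at most $k^2M$. Their sum is at least $M^2$, since $L$ is far. Put $\gamma=1/(4k^2)$ and $\kappa=\gamma/k^2$, and call a block \emph{split} if its defect is at least $2\gamma M$. The other blocks contribute at most $M^2/2$ to the sum. The number $b$ of split blocks is therefore at least $2\gamma M$.

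Consider a stage $z\le\kappa M$. Condition on all earlier stages, and on all draws in this stage except the last draw in each split block. These $b$ draws are independent. At most $\gamma M$ cells of each block have been used. So each split block has between $M/2$ and $k^2M$ unused cells, of which at least $\gamma M$ lie outside any given class. Each class has at most $kM$ cells, since $L$ is Latin. The probability $p_{qc}$ that draw $q$ lands in class $c$ thus satisfies
\[
p_{qc}\le1-\kappa,\qquad\sum_qp_{qc}\le2k .
\]

For $L$ to hide the function, each class must receive a prescribed number of these draws. Let the $\vartheta_c$ be independent uniform angles, and put $\chi_q=\sum_cp_{qc}e^{i\vartheta_c}$. By Fourier inversion, any prescribed vector of counts has probability at most $\mathbb E\prod_q|\chi_q|$.

Let $\Sigma=\sum_q|\chi_q|^2$. Then $\mathbb E\Sigma=\sum_{q,c}p_{qc}^2\le(1-\kappa)b$. Changing one angle $\vartheta_c$ changes $\Sigma$ by at most $4\sum_qp_{qc}\le8k$, and there are at most $k^2M$ angles. McDiarmid's bounded-differences inequality gives
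\[
\Pr[\Sigma>(1-\kappa/2)b]\le\exp\Bigl(-\frac{\kappa^2b^2}{128k^4M}\Bigr).
\]
By the inequality of arithmetic and geometric means, $\prod_q|\chi_q|\le(\Sigma/b)^{b/2}\le1$. Hence
\[
\mathbb E\prod_q|\chi_q|\le\exp\Bigl(-\frac{\kappa^2b^2}{128k^4M}\Bigr)+(1-\kappa/2)^{b/2}=e^{-\Omega(M)}.
\]
This bound is uniform in the conditioning. Multiplying over the first $\lfloor\kappa M\rfloor$ stages gives $e^{-\Omega(M^2)}$, as required.
\end{proof}

\subsubsection{Undecidability}
\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Bridson and Wilton (2015) prove that no algorithm decides whether a finitely presented group $\Gamma$ has a nontrivial finite quotient. Add generators for the identity, for inverses and for prefixes of relators. We may then assume that $\Gamma$ has generators $g_1,\dots,g_r$ and only relations of the form $g_ig_j=g_l$, among them $g_1g_1=g_1$.

Consider each surjection $i\mapsto\bar i$ from $[r]$ to some $[k]$ with $k\ge2$. Let $\Lambda$ be the finest partition of $[k]^2$ that joins $(\bar i,\bar j)$ to $(\bar l,\bar 1)$ for every relation, and joins $(\bar i,\bar1)$ to $(\bar1,\bar i)$ for every $i$. We show that $\Gamma$ has a nontrivial finite quotient exactly when one of these finitely many partitions is realizable.

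Given such a quotient, choose the surjection that identifies generators with equal images. Let $\alpha=\beta$ send $\bar i$ to the image of $g_i$. This realizes $\Lambda$.

Conversely, let $\alpha,\beta$ realize some $\Lambda$. Replace them by $\alpha(\bar1)^{-1}\alpha$ and $\beta\,\beta(\bar1)^{-1}$, so that both send $\bar1$ to the identity. The joined cells now give $\alpha=\beta$, and $\alpha(\bar i)\alpha(\bar j)=\alpha(\bar l)$ for every relation. So $g_i\mapsto\alpha(\bar i)$ defines a homomorphism to a finite group. It is nontrivial because $\alpha$ is injective and $k\ge2$.

By Lemma~\ref{lem:force}, an algorithm for hideability of functions with uniform output would therefore decide the Bridson--Wilton problem. This proves the first assertion.

For a fixed dimension and table, the existence of a bare implementation is the solvability of finitely many real polynomial equations with integer coefficients. This is decidable by Tarski's theorem, and each $s$ has only finitely many candidate tables up to renaming symbols. A computable bound on the dimension would thus make hideability decidable.
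\end{proof}

\end{document}
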